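\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\EE}{\mathtt{E}}
\newcommand{\Ptt}{\mathtt{P}}
\newcommand{\Qtt}{\mathtt{Q}}
\newcommand{\Wtt}{\mathtt{W}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs for testing exchangeability:\\
noisy strings, convexity, and mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stream of bits arrives, and we want to raise an alarm if it is not exchangeable. Ramdas, Ruf, Larsson and Koolen showed that no nonnegative supermartingale in the data filtration can do this, and that the closed fork-convex hull of the i.i.d.\ laws contains every law. They also showed that an explicit e-process succeeds against Markovian alternatives. We give short, self-contained proofs of both results. For the hull, we draw a string from the target law and flip each bit with small probability. The result is an ordinary average of product laws, so no induction on the target and no data-dependent forks are needed. Monotonicity of supermartingales is read off a single inequality. For the e-process, Stirling's formula identifies its logarithm with an empirical mutual information, up to explicit logarithmic terms. This one estimate gives the growth rate, the exact condition for the rate to be positive, and the decay under the null. Safety is then a sum over disjoint cylinders.
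\end{abstract}

\section{Testing exchangeability of a stream of bits}

Let $X_1,X_2,\ldots$ be bits revealed one by one, and let $(\Fcal_t)_{t\ge0}$ be the filtration they generate. The hypothesis under test is
\[
H_0:\ \text{the law of } (X_t) \text{ is invariant under finite permutations}.
\]
Write $\overline\Qcal$ for the set of such laws, and put
\[
\Qtt_p:=\Ber(p)^\infty,\qquad \Qcal:=\{\Qtt_p: 0<p<1\}\subset\overline\Qcal .
\]
By de Finetti's theorem, every law in $\overline\Qcal$ is a mixture of the laws $\Qtt_p$, $p\in[0,1]$; see \cite{kirsch} for an elementary proof.

\citet{rrlk} proved two central theorems about this problem. One is an impossibility result for supermartingales. The other is a pathwise power theorem for an e-process. We state both here and prove both in full.

We work throughout with finite binary strings. For a law $\Ptt$ and a string $x$, the number $\Ptt(x)$ is the probability that the data begin with $x$. An adapted process $(L_t)$ is the same thing as a function $L$ on strings, via $L_t=L(X_1\cdots X_t)$.

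\subsection{Supermartingales and the impossibility theorem}

A \emph{$\Qcal$-NSM} is a nonnegative process with $L_0=1$ that is a supermartingale under every law in $\Qcal$. It is a \emph{$\Qcal$-NM} if it is a martingale under each of them. The associated level $\delta$ test rejects when the process reaches $1/\delta$. The closed fork-convex hull is recalled in Definition~\ref{def:fork}.

\begin{theorem}[{\cite[Section 3.4]{rrlk}}]\label{thm:neg}\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item Every law on $\{0,1\}^{\mathbb N}$ lies in the closed fork-convex hull of $\Qcal$.
\item Every $\Qcal$-NSM is nonincreasing along every path, and the only $\Qcal$-NM is the constant one. Hence the associated test never rejects, whatever the alternative and the level $\delta\in(0,1)$.
\end{enumerate}
\end{theorem}

Since $\Qcal\subset\overline\Qcal$, both conclusions also hold for the exchangeable null.

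\subsection{A safe e-process and the power theorem}

A nonnegative adapted process $(E_t)$ is a \emph{$\overline\Qcal$-safe e-process} if $\EE_\Qtt[E_\tau]\le1$ for all $\Qtt\in\overline\Qcal$ and all stopping times $\tau$. Infinite values of $\tau$ are allowed, with $E_\infty:=\limsup_t E_t$. By Markov's inequality, rejecting when $E_t$ reaches $1/\delta$ is again a level $\delta$ test.

Among the first $t$ bits, let $n_j$ count the occurrences of $j$, let $n_{j|i}$ count the occurrences of $i$ immediately followed by $j$, and let $m_i:=n_{0|i}+n_{1|i}$. The process of \cite{rrlk} is given by $R_0:=1$ and
\begin{equation}\label{eq:R}
R_t:=\frac{W_t}{(n_0/t)^{n_0}(n_1/t)^{n_1}},
\qquad
W_t:=\frac12\prod_{i=0}^1
\frac{\Gamma(n_{0|i}+\half)\,\Gamma(n_{1|i}+\half)}{\Gamma(\half)^2\,\Gamma(m_i+1)},
\qquad t\ge1.
\end{equation}
The numerator is the Jeffreys mixture of first-order Markov likelihoods, and the denominator is the largest Bernoulli likelihood. We set $0^0:=1$, and read $a\ln b$ as zero whenever $a=0$.

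\begin{theorem}[{\cite[Sections 1.6 and 2.4]{rrlk}}]\label{thm:pos}\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item Take any binary sequence along which $n_{1|1}/t\to\alpha$, $n_{0|0}/t\to\beta$ and $n_{1|0}/t\to\gamma$, and set $p:=\alpha+\gamma$. Then $t^{-1}\ln R_t\to r^*$, where
\[
r^*:=\gamma\ln\frac{\gamma}{1-p}+\beta\ln\frac{\beta}{1-p}+\alpha\ln\frac{\alpha}{p}+\gamma\ln\frac{\gamma}{p}-p\ln p-(1-p)\ln(1-p).
\]
Moreover $r^*\ge0$, with equality if and only if $\alpha(1-p)=\gamma p$.
\item Under every exchangeable law, $R_t\to0$ almost surely.
\item $(R_t)$ is a $\overline\Qcal$-safe e-process.
\end{enumerate}
\end{theorem}

For an irreducible first-order Markov chain the limits in (i) exist almost surely, and $\alpha(1-p)=\gamma p$ says that the two rows of the transition matrix coincide. So the test has power one against every such chain whose rows differ.

\subsection{What this note contributes}

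The theorems belong to \cite{rrlk}, and our contribution is to simplify their proofs. Section~\ref{sec:pos} derives Theorem~\ref{thm:pos} from one estimate, valid for every string. Section~\ref{sec:neg}, which can be read independently, proves Theorem~\ref{thm:neg} using only finite sums. No result of \cite{rrlk} is used. Section~\ref{sec:disc} compares the arguments with earlier ones and says which ideas are borrowed.

\section{Stirling's formula meets mutual information}\label{sec:pos}

Put $\varphi(u):=u\ln u$. Let $\nu=(\nu_{ij})$ be a probability distribution on $\{0,1\}^2$, with marginals $\nu_{i\cdot}$ and $\nu_{\cdot j}$. Its mutual information
\[
I(\nu):=\sum_{i,j}\nu_{ij}\ln\frac{\nu_{ij}}{\nu_{i\cdot}\nu_{\cdot j}}
=\sum_{i,j}\varphi(\nu_{ij})-\sum_i\varphi(\nu_{i\cdot})-\sum_j\varphi(\nu_{\cdot j})
\]
is continuous in $\nu$, including at the boundary, by the second expression. The four differences $\nu_{ij}-\nu_{i\cdot}\nu_{\cdot j}$ all equal $\pm\Delta(\nu)$, where $\Delta(\nu):=\nu_{11}-\nu_{1\cdot}\nu_{\cdot1}$. Gibbs' inequality therefore gives
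\begin{equation}\label{eq:gibbs}
I(\nu)\ge0,\quad\text{with equality if and only if }\Delta(\nu)=0.
\end{equation}
If the marginals are positive, then $\ln u\le u-1$ gives
\begin{equation}\label{eq:chi}
I(\nu)\le\sum_{i,j}\frac{\nu_{ij}^2}{\nu_{i\cdot}\nu_{\cdot j}}-1
=\sum_{i,j}\frac{\Delta(\nu)^2}{\nu_{i\cdot}\nu_{\cdot j}}.
\end{equation}

\subsection{One estimate for every string}

For $t\ge2$, let $\nu^t_{ij}:=n_{j|i}/(t-1)$ be the empirical distribution of consecutive pairs.

\begin{lemma}\label{lem:key}
Uniformly over all strings of all lengths $t\ge2$,
\begin{equation}\label{eq:key}
\ln R_t=(t-1)\,I(\nu^t)+\ln\frac{t}{n_{X_1}}-\frac12\sum_{i}\ln(m_i+1)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
By Stirling's formula, uniformly over integers $k\ge0$,
\[
\ln\Gamma(k+\half)=\varphi(k)-k+O(1),\qquad
\ln\Gamma(k+1)=\varphi(k)-k+\half\ln(k+1)+O(1).
\]
Substitute these in \eqref{eq:R}. The linear terms cancel, leaving
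\begin{equation}\label{eq:stirling}
\ln R_t=\Big[\sum_{i,j}\varphi(n_{j|i})-\sum_i\varphi(m_i)-\sum_j\varphi(n_j)+\varphi(t)\Big]-\frac12\sum_i\ln(m_i+1)+O(1).
\end{equation}
In the bracket, lower both $t$ and $n_{X_1}$ by one. This turns each $n_j$ into $n_{j|0}+n_{j|1}$, so the bracket becomes exactly $(t-1)I(\nu^t)$. Since $\varphi(k)-\varphi(k-1)=\ln k+O(1)$ for $k\ge1$, the original bracket exceeds the new one by $\ln t-\ln n_{X_1}+O(1)$.
\end{proof}

\subsection{Growth along a path}

\begin{proof}[Proof of Theorem~\ref{thm:pos}(i)]
The counts $n_{1|0}$ and $n_{0|1}$ differ by at most one. Hence $\nu^t$ converges to $\nu=\left(\begin{smallmatrix}\beta&\gamma\\ \gamma&\alpha\end{smallmatrix}\right)$, both of whose marginals are $(1-p,p)$. All terms on the right of \eqref{eq:key} but the first are $O(\ln t)$, so
\[
t^{-1}\ln R_t\ \to\ I(\nu)=\varphi(\alpha)+\varphi(\beta)+2\varphi(\gamma)-2\varphi(p)-2\varphi(1-p)=r^*.
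\]
Finally, $\Delta(\nu)=\alpha-p^2=\alpha(1-p)-\gamma p$, and \eqref{eq:gibbs} finishes the proof.
\end{proof}

\subsection{Decay under the null}

We use the easy half of the law of the iterated logarithm: an average of $t$ i.i.d.\ $[0,1]$-valued variables is almost surely within $O(\epsilon_t)$ of its mean, where $\epsilon_t:=\sqrt{(\ln\ln t)/t}$. Appendix~\ref{app:lil} recalls the proof.

\begin{proof}[Proof of Theorem~\ref{thm:pos}(ii)]
By de Finetti's theorem it suffices to treat each $\Qtt_p$. If $p\in\{0,1\}$, the data are constant and \eqref{eq:key} reads $\ln R_t=-\half\ln t+O(1)$.

Let $0<p<1$. Each of the sequences $(X_s)$, $(X_{2s-1}X_{2s})$ and $(X_{2s}X_{2s+1})$ is i.i.d. So, almost surely, $\nu^t_{1\cdot}$ and $\nu^t_{\cdot1}$ equal $p+O(\epsilon_t)$, while $\nu^t_{11}=p^2+O(\epsilon_t)$. Thus $\Delta(\nu^t)=O(\epsilon_t)$, and \eqref{eq:chi} gives $I(\nu^t)=O(\epsilon_t^2)$. All of $m_0,m_1,n_0,n_1$ are of order $t$, so \eqref{eq:key} becomes
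\begin{equation}\label{eq:null}
\ln R_t=-\ln t+O(\ln\ln t)\ \to\ -\infty. \qedhere
\end{equation}
\end{proof}

\subsection{Safety by summing over cylinders}

\begin{proof}[Proof of Theorem~\ref{thm:pos}(iii)]
We have $W_1=1/2$, and appending $j$ to a string that ends in $i$ multiplies $W_t$ by $(n_{j|i}+\half)/(m_i+1)$. These factors sum to one over $j$, so $W_t=\Wtt(X_1\cdots X_t)$ for some law $\Wtt$.

Let $\Qtt$ be exchangeable. By de Finetti's theorem $\Qtt(x)\le\max_p\Qtt_p(x)$, and this maximum is the denominator in \eqref{eq:R}. Hence $\Qtt(x)R(x)\le\Wtt(x)$ for every string $x$. Given a stopping time $\tau$, let $S$ be the set of strings at which it stops. Their cylinders partition $\{\tau<\infty\}$, and $R_\infty=0$ almost surely by part (ii). Therefore
\[
\EE_\Qtt[R_\tau]=\sum_{x\in S}\Qtt(x)R(x)\le\sum_{x\in S}\Wtt(x)=\Wtt(\tau<\infty)\le1. \qedhere
\]
\end{proof}

\begin{remark}
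The proof gives a little more than the theorem. Equation \eqref{eq:null} confirms the decay $R_t=t^{-1+o(1)}$ seen in the simulations of \cite[Section 4.1]{rrlk}. Also, the bracket in \eqref{eq:stirling} is, up to a constant, the log-ratio of the maximal Markov and Bernoulli likelihoods. Since $m_i+1\le t$, equation \eqref{eq:stirling} contains the regret bound $\ln t+O(1)$ that \cite{rrlk} takes from coding theory.
\end{remark}

\section{Fork-convexity and noisy strings}\label{sec:neg}

\subsection{Averaging and switching}

Fork-convexity goes back to \citet{zitkovic}. We state the definition of \cite{rrlk} in terms of strings.

\begin{definition}\label{def:fork}
Let $\Qtt,\Qtt'$ be laws, let $s\ge0$, and let $h:\{0,1\}^s\to[0,1]$ equal one wherever $\Qtt'$ vanishes. The corresponding \emph{fork-convex combination} agrees with $\Qtt$ up to time $s$. To an extension $xy$ of $x\in\{0,1\}^s$ it assigns probability
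\[
h(x)\,\Qtt(xy)+(1-h(x))\,\Qtt(x)\,\frac{\Qtt'(xy)}{\Qtt'(x)},
\]
where the second term is dropped if $h(x)=1$. The \emph{fork-convex hull} $\Hcal$ of $\Qcal$ is the smallest set of laws that contains $\Qcal$ and is stable under such combinations. The \emph{closed} fork-convex hull consists of all $\Ptt$ for which some $\Ptt_n\in\Hcal$ satisfy $\Ptt_n(x)\to\Ptt(x)$ for every string $x$.
\end{definition}

In \cite{rrlk} the definition is written with the likelihood ratios $Z_t=2^t\Qtt(X_1\cdots X_t)$ relative to $\Qtt_{1/2}$, and the closure is taken in $L^1(\Qtt_{1/2})$ for each fixed $t$. The two versions agree because there are finitely many strings of each length.

We need only two special cases, both with constant $h$.
\begin{itemize}
\item \emph{Averaging.} Taking $s=0$ gives $h\Qtt+(1-h)\Qtt'$. So $\Hcal$ is convex.
\item \emph{Switching.} Taking $h=0$ and $\Qtt'=\Qtt_p\in\Qcal$ gives the law that follows $\Qtt$ until time $s$ and then flips a $p$-coin forever. This is allowed because $\Qtt_p$ charges every string. By switching at times $1,\ldots,n-1$, we find in $\Hcal$ a law whose first $n$ bits are independent with any prescribed biases in $(0,1)$.
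\end{itemize}

\subsection{Every law is almost an average of product laws}

The idea is to draw $n$ bits from the target law and flip each of them with probability $n^{-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:neg}(i)]
Fix a law $\Ptt$ and $n\ge2$. For each $x\in\{0,1\}^n$, switching provides a law $\Qtt^x\in\Hcal$ under which $X_1,\ldots,X_n$ are independent and $X_i=x_i$ with probability $1-n^{-2}$. By averaging,
\[
\Ptt_n:=\sum_{x\in\{0,1\}^n}\Ptt(x)\,\Qtt^x\ \in\ \Hcal .
\]
Keeping one term of the sum gives $\Ptt_n(x)\ge(1-n^{-2})^n\,\Ptt(x)\ge(1-1/n)\,\Ptt(x)$ for every $x\in\{0,1\}^n$. Summing over an event $A\in\Fcal_n$, and over its complement, yields $|\Ptt_n(A)-\Ptt(A)|\le1/n$. So $\Ptt_n(y)\to\Ptt(y)$ for every string $y$.
\end{proof}

\subsection{Supermartingales cannot go up}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(ii)]
Every string $x$ has positive probability under each law in $\Qcal$. So a $\Qcal$-NSM satisfies
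\[
p\,L(x1)+(1-p)\,L(x0)\le L(x)\qquad\text{for all }p\in(0,1).
\]
Letting $p\to1$ and $p\to0$ gives $L(x1)\le L(x)$ and $L(x0)\le L(x)$. For a $\Qcal$-NM these are all equalities. In either case $L_t\le L_0=1<1/\delta$ on every path.
\end{proof}

In particular, a $\Qcal$-NSM is a supermartingale under every law, which is the form of the result announced in \cite[Section 1.5]{rrlk}.

\section{Summary and discussion}\label{sec:disc}

\subsection{What has been removed}

The table compares the ingredients of the original proofs with ours.

\begin{center}
\small
\begin{tabular}{p{0.13\textwidth}p{0.45\textwidth}p{0.31\textwidth}}
\toprule
Claim & Proof in \cite{rrlk} & Proof here\\
\midrule
Thm.~\ref{thm:neg}(i) & Induction on the horizon $s$, each step forking among $2^s$ coins with data-dependent weights & One average of product laws\\[3pt]
Thm.~\ref{thm:neg}(ii) & Part (i), stability of supermartingales under forks, and stability under closure by subsequences and conditional Fatou & One inequality\\[3pt]
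Thm.~\ref{thm:pos}(i) & A cited regret bound, a rearrangement, and two uses of Jensen's inequality & Lemma~\ref{lem:key} and Gibbs' inequality\\[3pt]
Thm.~\ref{thm:pos}(ii) & Singularity of the Markov mixture and the null, and convergence of their likelihood ratio & Lemma~\ref{lem:key} and the iterated logarithm bound\\[3pt]
Thm.~\ref{thm:pos}(iii) & Mixture martingales, optional stopping, and passage from i.i.d.\ to exchangeable laws & One sum over cylinders\\
\bottomrule
\end{tabular}
\end{center}

The saving is largest for Theorem~\ref{thm:neg}. The original induction matches the conditional probabilities of the target one step at a time, whereas our proof never conditions on the past. This also avoids a small boundary issue. Those conditional probabilities can be $0$ or $1$, as they are for point masses, and the induction then needs a further approximation to stay within $\Qcal$.

For Theorem~\ref{thm:pos} the gain lies mainly in the prerequisites. The regret bound is replaced by a direct calculation, and the same calculation settles the behavior under the null.

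\subsection{Earlier work and borrowed ideas}

The closest work on Theorem~\ref{thm:neg}, after \cite{rrlk}, is that of \citet{grr}. They show that the closed fork-convex hull of the i.i.d.\ Gaussian laws contains the laws of independent sequences with densities. Our switching step is an elementary instance of passing from i.i.d.\ to independent laws in this way. That fork-convex sets are convex is noted in \cite{rrlk}. We have not seen the two facts combined to replace the induction.

We claim no novelty for the idea behind Theorem~\ref{thm:neg}(ii). Concentrating the null law where the process would increase is the intuition given in \cite{grr}, and \citet{hl} prove the analogous pathwise monotonicity for testing independence.

The ingredients of Section~\ref{sec:pos} are classical. The asymptotics of the Jeffreys mixture go back to \citet{kt}. \citet{vovk} uses Stirling's formula to compute the expected growth rate of a version of $R_t$ with a uniform prior. Iterated logarithm bounds for Markov likelihood ratios are standard in order estimation; see \citet{finesso} and \citet{vanhandel}. Dividing by the maximal null likelihood is the device of universal inference \cite{wrb}, and the sum over cylinders is the usual proof of Kraft's inequality.

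\begin{thebibliography}{99}

\bibitem[Finesso(1990)]{finesso}
L.~Finesso.
\newblock \emph{Consistent estimation of the order for Markov and hidden Markov chains}.
\newblock PhD thesis, University of Maryland, 1990.

\bibitem[Gangrade et~al.(2023)]{grr}
A.~Gangrade, A.~Rinaldo, and A.~Ramdas.
\newblock A sequential test for log-concavity.
\newblock arXiv:2301.03542, 2023.

\bibitem[Henzi and Law(2023)]{hl}
A.~Henzi and M.~Law.
\newblock A rank-based sequential test of independence.
\newblock arXiv:2305.13818, 2023.

\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Kirsch(2019)]{kirsch}
W.~Kirsch.
\newblock An elementary proof of de Finetti's theorem.
\newblock \emph{Statistics \& Probability Letters}, 151:84--88, 2019.

\bibitem[Krichevsky and Trofimov(1981)]{kt}
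R.~Krichevsky and V.~Trofimov.
\newblock The performance of universal encoding.
\newblock \emph{IEEE Transactions on Information Theory}, 27:199--207, 1981.

\bibitem[Ramdas et~al.(2022)]{rrlk}
A.~Ramdas, J.~Ruf, M.~Larsson, and W.~M. Koolen.
\newblock Testing exchangeability: fork-convexity, supermartingales and e-processes.
\newblock \emph{International Journal of Approximate Reasoning}, 141:83--109, 2022.
\newblock Section numbers and descriptions of proofs refer to arXiv:2102.00630.

\bibitem[van Handel(2009)]{vanhandel}
R.~van Handel.
\newblock On the minimal penalty for Markov order estimation.
\newblock arXiv:0908.3666, 2009.

\bibitem[Vovk(2023)]{vovk}
V.~Vovk.
\newblock Testing exchangeability in the batch mode with e-values and Markov alternatives.
\newblock arXiv:2305.05284, 2023.

\bibitem[Wasserman et~al.(2020)]{wrb}
L.~Wasserman, A.~Ramdas, and S.~Balakrishnan.
\newblock Universal inference.
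\newblock \emph{Proceedings of the National Academy of Sciences}, 117:16880--16890, 2020.

\bibitem[\v{Z}itkovi\'c(2002)]{zitkovic}
G.~\v{Z}itkovi\'c.
\newblock A filtered version of the bipolar theorem of Brannath and Schachermayer.
\newblock \emph{Journal of Theoretical Probability}, 15:41--61, 2002.

\end{thebibliography}

\appendix

\section{The iterated logarithm bound}\label{app:lil}

Let $Y_1,Y_2,\ldots$ be i.i.d.\ with values in $[0,1]$, and let $S_t:=\sum_{s\le t}(Y_s-\EE[Y_s])$. The maximal form of Hoeffding's inequality \cite{hoeffding} states that
\[
\Pr\Big(\max_{t\le n}|S_t|\ge\lambda\Big)\le2e^{-2\lambda^2/n},\qquad\lambda>0.
\]
For $n=2^k$ and $\lambda^2=2^k\ln k$, the right side is $2/k^2$. By the Borel--Cantelli lemma, almost surely $\max_{t\le2^k}|S_t|<\sqrt{2^k\ln k}$ for all large $k$. Choosing $k$ with $2^{k-1}<t\le2^k$ gives $S_t/t=O(\epsilon_t)$.

\end{document}
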